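\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A sharp kernel criterion for It\^o's formula and the Lamperti transform of Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine when smooth functions of Volterra It\^o processes are again Volterra It\^o processes with the same kernel $K$. For completely monotone kernels this holds if and only if $\int_0^1 tK'(t)^2\dd t<\infty$. For Riemann--Liouville kernels with Hurst index $H\in(0,1)$ it holds if and only if $H\ge 1/2$. When $H>1/2$ we obtain an explicit It\^o formula, a Tanaka formula without local time, and the sharp order $1+1/(2H)$ of smoothness required of the function. When $H<1/2$, the only Borel functions of the Gaussian process that admit such a representation are affine. The same criterion decides whether the solution of a scalar stochastic Volterra equation is equivalent in law to a smooth function of the Gaussian Volterra process or singular to all such functions. The rough Heston model falls in the second case.
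\end{abstract}

{\small\textbf{Keywords:} stochastic Volterra integral equation; It\^o formula; Lamperti transform; completely monotone kernel; fractional martingale; rough volatility.}

\section{Introduction}

Stochastic Volterra integral equations (SVIEs) are a standard way of building memory, or a prescribed degree of roughness, into a diffusion model. Rough volatility provides two well-known examples, both based on the Riemann--Liouville kernel $K_H(t)=t^{H-1/2}/\Gamma(H+\frac12)$. The variance in the rough Heston model \cite{ER} solves
\begin{equation}\label{eq:heston}
v_t=v_0+\int_0^tK_H(t-s)\,\lambda(\bar v-v_s)\dd s+\int_0^tK_H(t-s)\,\xi\sqrt{v_s}\dd W_s,
\end{equation}
whereas in the rough Bergomi model \cite{BFG} it is a deterministic function times $\exp(\xi\int_0^tK_H(t-s)\dd W_s)$. The nonlinearity acts inside the convolution in the first case and outside it in the second. For $H=1/2$ this distinction only affects the drift, because It\^o's formula moves a nonlinearity inside and the Lamperti transform moves it out. Our aim is to find the kernels for which these two operations survive.

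We work on the time interval $[0,1]$, to which any finite horizon can be rescaled. Let $W$ be an $m$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions, and let $K\in L^2_{\mathrm{loc}}(\R_+)$ be scalar. A \emph{Volterra It\^o process} is a continuous $\R^d$-valued process
\begin{equation}\label{eq:X}
X_t=x_0+\int_0^tK(t-s)\dd Z_s,\qquad Z_t=\int_0^tb_s\dd s+\int_0^t\sigma_s\dd W_s,
\end{equation}
whose coefficients satisfy the following condition.

\begin{assumption}\label{ass}
The processes $b$ and $\sigma$ are progressively measurable, $\int_0^1|b_t|^2\dd t<\infty$ a.s., and the paths of $\sigma$ are H\"older continuous of some fixed order $\chi>0$.
\end{assumption}

For the kernels considered below, this includes all continuous weak solutions of SVIEs with locally H\"older coefficients. We ask whether, for smooth $f$, there is a drift $a$ such that
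\begin{equation}\label{eq:ito}
f(X_t)=f(x_0)+\int_0^tK(t-s)\,\nabla f(X_s)\cdot\mathrm dZ_s+\int_0^tK(t-s)\,a_s\dd s .
\end{equation}
A negative answer should exclude every representation of this kind. We therefore call a continuous adapted process $Y$ a \emph{$K$-semimartingale} if
\begin{equation}\label{eq:Ksemi}
1*(Y-Y_0)=K*S
\end{equation}
for some continuous semimartingale $S$ with $S_0=0$. This is the integrated form of $Y=Y_0+K*\mathrm dS$, and by the stochastic Fubini theorem the two forms agree for drivers as in Assumption~\ref{ass}. For $K=K_H$ and a local martingale $S$, one obtains the fractional martingales of Hu, Nualart and Song \cite{HNS}.

If $K$ is smooth on $\R_+$ and $K(0)>0$, then $X$ is a semimartingale and \eqref{eq:ito} reduces to the classical formula. By Knight's theorem \cite{Kn}, however, the semimartingale property requires $K'\in L^2_{\mathrm{loc}}(\R_+)$. Several change of variable formulae are known beyond that range. They use Skorokhod integrals \cite{AMN,De}, pathwise compensated Riemann sums \cite{CJ}, or the forward curve and infinite-dimensional lifts \cite{VZ,Hu,GP}. See also \cite{SSV} for Tanaka formulae and \cite{CHPP} for recent stochastic Taylor expansions. These results describe $f(X)$ through objects other than a convolution with $K$, so they do not show whether the class \eqref{eq:X} is stable. Stability is what one needs for Lyapunov arguments, and a formula for Caputo equations was proposed for that purpose in \cite{XW}. It also matters in high-frequency statistics, where Volterra representations are postulated separately for several related processes \cite{CHLRS}. We are not aware of an earlier characterization of the kernels for which it holds.

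We show in Theorem~\ref{thm:main} that, for completely monotone kernels, the class \eqref{eq:X} is stable under $C^3$ maps if and only if
\begin{equation}\label{eq:crit}
\int_0^1t\,K'(t)^2\dd t<\infty .
\end{equation}
This is much weaker than Knight's condition. It holds for all bounded kernels in this class and for some unbounded ones. When it fails, $f(X)$ can be a $K$-semimartingale only if $\sigma^\top\nabla^2f(X)\sigma$ vanishes identically. Criterion \eqref{eq:crit} also governs the increasing kernels $K_H$ with $H\in(1/2,1)$, for which Theorem~\ref{thm:long} gives the drift in closed form.

For Brownian motion, \c Cinlar, Jacod, Protter and Sharpe \cite{CJPS} proved that $f(W)$ is a semimartingale exactly when $f$ is a difference of convex functions. Roughly speaking, $f$ needs two derivatives in $L^1$. Theorem~\ref{thm:borel} shows that for the Gaussian process $K_H*\mathrm dW$ the corresponding order is $1+1/(2H)$. For $H<1/2$ only affine functions remain. Finally, Theorem~\ref{thm:lamperti} shows that \eqref{eq:crit} also decides whether a scalar SVIE has a Lamperti transform.

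The proof of Theorem~\ref{thm:main} starts from It\^o's formula along the forward curve, as in \cite{DJR,VZ}, and then freezes the coefficients at small times. At first order, freezing yields Gaussian limits for $X$ and $f(X)$, see \cite{FGW}. We use it one order higher, after deconvolution. The leading remainder is then a double Wiener integral, which is differentiable in time precisely under \eqref{eq:crit}. A positive contraction associated with $K$ controls the errors without any assumption of regular variation.

\subsubsection*{Notation.}
We write $*$ for convolution on $\R_+$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $|\cdot|$ for the Euclidean or Frobenius norm. The symbol $\lesssim$ hides a deterministic constant that does not depend on the running time, space and scale variables. Standard facts on semimartingales, including Stricker's theorem and stability under absolutely continuous changes of measure, can be found in \cite{Pr}.

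\subsubsection*{Structure of the work}
Section~\ref{sec:cm} proves the criterion for completely monotone kernels and gives examples. Section~\ref{sec:rl} treats Riemann--Liouville kernels and nonsmooth functions. Section~\ref{sec:lamperti} contains the Lamperti transform and the consequences for volatility models. Some deterministic estimates are proved in the appendix.

\section{It\^o's formula for completely monotone kernels}\label{sec:cm}

\subsection{The resolvent and kernel estimates}

Throughout this section the kernel satisfies the following condition.
\begin{enumerate}
\item[(K)] $K\not\equiv0$ is completely monotone on $(0,\infty)$, and $t^\rho K(t)\to0$ as $t\to0$ for some $\rho\in(0,1/2)$.
\end{enumerate}
The growth restriction is equivalent to the usual requirement that $\int_0^tK^2=O(t^{2\gamma})$ as $t\to0$ for some $\gamma>0$. By \cite[Theorem 5.5.4]{GLS}, there is a measure
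\[
L(\mathrm dt)=L_0\,\delta_0(\mathrm dt)+\ell(t)\dd t\qquad\text{with}\qquad K*L\equiv1\ \text{ on }(0,\infty),
\]
where $L_0\ge0$ and $\ell$ is completely monotone and locally integrable. Thus \eqref{eq:Ksemi} is equivalent to $S=L*(Y-Y_0)$.

For $\psi\in L^1(0,1)$, define $\Pi\psi=L*\big(K\cdot(1*\psi)\big)$, extended by zero to negative times.

\begin{lemma}\label{lem:Q}
We have $\Pi\psi=1*Q\psi$ for a positive linear operator $Q$ which is a contraction on $L^p(0,1)$ for $p=1,2,\infty$. Moreover, let $\psi_u(v)$ be a measurable $\R^m$-valued field, progressive in $u$, with $\|\psi_u(v)\|_2\le e(v)$ for some $e\in L^1(0,1)$. Then $I_t(\psi)=\int_0^t\Pi\psi_u(t-u)\cdot\mathrm dW_u$ satisfies
\begin{equation}\label{eq:I}
\|I_{t+h}(\psi)-I_t(\psi)\|_2\le\sqrt h\int_0^\delta e(v)\dd v+h\Big(\int_\delta^1e(v)^2\dd v\Big)^{1/2},\qquad\delta\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
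By Fubini's theorem, $\Pi\psi(t)=\int_0^tF_v(t)\psi(v)\dd v$, where
\[
F_v(t)=\int_{[0,t-v)}K(t-r)\,L(\mathrm dr)=1-\int_0^vK(w)\,\ell(t-w)\dd w,\qquad t>v.
\]
The function $F_v$ is smooth, nondecreasing and bounded by one, and $F_v(v+)=L_0K(v)$. Hence $\Pi\psi=1*Q\psi$ with
\begin{equation}\label{eq:Q}
Q\psi(t)=L_0K(t)\psi(t)+\int_0^tF_v'(t)\psi(v)\dd v,
\end{equation}
and $Q$ is a positive contraction on $L^1$. Next,
\[
t-\Pi1(t)=\int_0^trK(t-r)\ell(r)\dd r=\int_0^t\Big(1-\int_{[0,v]}K(t-r)\,L(\mathrm dr)\Big)\dd v.
\]
The last integrand is nonnegative and nondecreasing in $t$. Thus $Q1\le1$, which gives the $L^\infty$ bound. It also gives $(Q\psi)^2\le Q(\psi^2)$, and hence the $L^2$ bound.

By It\^o's isometry and Minkowski's inequality, the left side of \eqref{eq:I} is at most the $L^2(0,1)$ norm of $\1_{[0,h]}*Qe$. Split $e=e\1_{(0,\delta]}+e\1_{(\delta,1)}$ and apply Young's convolution inequality to both parts.
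\end{proof}

Fix $0<\varepsilon<\min\{\chi,\frac12-\rho\}$ and put
\[
m_i(t)=\int_0^tK(s)^i\dd s,\qquad \Lambda(h)=\int_h^2v^{\varepsilon-1}\frac{m_2(v)}{m_1(v)}\dd v,\qquad \Psi(\cdot,y)=\Pi[K'(y+\cdot)].
\]
The function $\Lambda$ will measure the errors, and $\Psi$ will be the kernel of the leading term. We call $h\in(0,1]$ \emph{regular} if $v^\rho K(v)\le h^\rho K(h)$ for all $v\le h$. This is a one-sided variant of the notion of a P\'olya peak \cite{BGT}.

\begin{lemma}\label{lem:scales}
Under \textup{(K)} the following statements hold.
\begin{enumerate}
\item[(a)] $t\le m_1(t)L([0,t])\le2t$ for $t>0$, and $t^\varepsilon K(t/2)\lesssim\Lambda(t)$ for $t\le1$.
\item[(b)] If $h$ is regular, $r\in[h/4,h]$ and $y>0$, then $|\Psi(r,y)|\ge r|K'(y+r)|/32$.
\item[(c)] One of the following cases occurs, and \eqref{eq:crit} implies the first.
\begin{enumerate}
\item[(S)] All small $h$ are regular, $\Lambda$ is bounded, and $K\in L^4(0,1)$.
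\item[(P)] There are regular $h_n\to0$, independent of $\varepsilon$, with $h_n|K'(h_n)|\gtrsim K(h_n)$ and $\Lambda(h_n)=o(K(h_n))$.
\end{enumerate}
\item[(d)] For each $\delta>0$, $\partial_r\Psi$ is square integrable on $\{(r,y)\in(0,1)^2:r+y\ge\delta\}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. In case (S) we set $h_n=1/n$.

\subsection{The kernel criterion}

For $f\in C^3(\R^d)$ define the continuous adapted processes
\begin{equation}\label{eq:A}
A=L*\big(f(X)-f(x_0)\big)-\int_0^\cdot\nabla f(X_s)\cdot\mathrm dZ_s,\qquad\eta=\sigma^\top\nabla^2f(X)\,\sigma .
\end{equation}
Then $f(X)$ is a $K$-semimartingale if and only if $A$ is a semimartingale. We say that the data are \emph{bounded} if $f$ has compact support and $\int_0^1|b|^2$ and $\|\sigma\|_{C^\varepsilon([0,1])}$ are bounded by constants. The next result identifies the leading part of $A$ as
\[
M_t=\int_0^t\Big(\eta_u\int_0^u\Psi(t-u,u-w)\dd W_w\Big)\cdot\mathrm dW_u .
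\]

\begin{proposition}\label{prop:freeze}
For bounded data we have $A=M+R+D$, where $D$ has absolutely continuous paths and
\[
\|R_{t+h}-R_t\|_2\lesssim h\Lambda(h)\qquad\text{for regular $h$ and }0\le t\le1-h.
\]
In case \textup{(S)}, the derivative of $D$ belongs to $L^2(0,1)$ almost surely.
\end{proposition}

\begin{proof}
\textit{Step 1.} Consider the forward curve and its derivative,
\[
X_u(v)=x_0+\int_0^uK(u+v-w)\dd Z_w,\qquad\dot X_u(v)=\int_0^uK'(u+v-w)\dd Z_w,\qquad v\in(0,1].
\]
Convexity gives $|K'(v)|\le2K(v/2)/v$, so that
\begin{equation}\label{eq:kappa}
\kappa(v):=\Big(\int_v^\infty K'(s)^2\dd s\Big)^{1/2}\le\big(|K'(v)|K(v)\big)^{1/2}\le\sqrt2\,v^{-1/2}K(v/2).
\end{equation}
In particular, $\kappa(v)\lesssim v^{\varepsilon-1}$ on $(0,1]$. The BDG and Cauchy--Schwarz inequalities yield, for every $p<\infty$,
\begin{equation}\label{eq:moments}
\|\dot X_u(v)\|_p\lesssim\kappa(v),\qquad\|X_u(v)-X_u\|_p\lesssim v^\varepsilon,\qquad\|X_t-X_u\|_p\lesssim|t-u|^\varepsilon .
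\end{equation}
Put $\psi_u(v)=\nabla^2f(X_u(v))\dot X_u(v)$ and $\theta_u(v)=\tr\big(\sigma_u^\top\nabla^2f(X_u(v))\sigma_u\big)$, with $X_u(0)=X_u$. Note that $\theta_0$ does not depend on $v$. We set $\theta_u=\theta_0$ for $u<0$ and
\[
V_t=\int_{t-1}^tK(t-u)^2\big(\theta_u(t-u)-\theta_0\big)\dd u,\qquad t\le1,
\]
so that $V_t=0$ for $t\le0$. For fixed $t$, apply It\^o's formula to the semimartingale $u\mapsto X_u(t-u)$ on $[0,t]$. Since $\nabla f(X_u(v))=\nabla f(X_u)+(1*\psi_u)(v)$, we get
\[
f(X_t)-f(x_0)=\int_0^tK(t-u)\big(\nabla f(X_u)+(1*\psi_u)(t-u)\big)\cdot\mathrm dZ_u+\tfrac12\theta_0m_2(t)+\tfrac12V_t .
\]
The integrands are bounded by a multiple of $K(t-u)$. We may therefore convolve with $L$ and use the stochastic Fubini theorem, which gives
\begin{equation}\label{eq:decomp}
A_t=I_t(\sigma^\top\psi)+\int_0^t\Pi\psi_u(t-u)\cdot b_u\dd u+\tfrac12\theta_0(L*m_2)(t)+\tfrac12(L*V)_t .
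\end{equation}
Write $\sigma^\top\psi=\psi^1+\psi^2+\psi^3$, where
\begin{align*}
\psi^1_u(v)&=\eta_u\int_0^uK'(u+v-w)\dd W_w,\\
\psi^2_u(v)&=\sigma_u^\top\nabla^2f(X_u)\int_0^uK'(u+v-w)\,b_w\dd w .
\end{align*}
Another use of the stochastic Fubini theorem shows that $I(\psi^1)=M$. Let $D$ be the sum of $I(\psi^2)$ and the two middle terms in \eqref{eq:decomp}, and let $R=I(\psi^3)+\frac12L*V$.

\textit{Step 2.} We first treat $D$. Young's inequality gives $\int_0^1|\psi^2_u(v)|^2\dd u\lesssim K(v)^2$. Since $Q$ is an $L^2$ contraction, $I(\psi^2)$ has the derivative $\int_0^tQ\psi_u^2(t-u)\cdot\mathrm dW_u$, which belongs to $L^2(\Omega\times[0,1])$.

Next, integration by parts gives
\[
\dot X_u(v)=K'(u+v)Z_u-\int_0^uK''(u+v-w)(Z_u-Z_w)\dd w .
\]
Here $K''(t)\lesssim t^{-2-\rho}$ on $(0,2]$, and $Z$ is H\"older continuous of order $\rho+\varepsilon<1/2$. Hence $|\psi_u(v)|\le Ce_0(v)$ with $e_0(v)=v^{\varepsilon-1}$ and a finite random constant $C$. The second term of \eqref{eq:decomp} is thus absolutely continuous, with derivative bounded by $C(Qe_0)*|b|\in L^2(0,1)$. The third term has derivative $\frac12\theta_0L*K^2$, which is integrable, and square integrable in case (S).

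\textit{Step 3.} We claim that $\|\psi_u^3(v)\|_2\lesssim e(v):=v^{\varepsilon-1/2}K(v/2)$. The field $\psi^3$ is the sum of $\sigma_u^\top\big(\nabla^2f(X_u(v))-\nabla^2f(X_u)\big)\dot X_u(v)$, for which the claim follows from \eqref{eq:kappa} and \eqref{eq:moments}, and of a bounded matrix times
\[
\int_0^uK'(u+v-w)\,\sigma_w\dd W_w-\sigma_u\int_0^uK'(u+v-w)\dd W_w .
\]
Split $[0,u]$ into the intervals on which $2^jv\le u+v-w<2^{j+1}v$, $j\ge0$. On each interval, subtract the value of $\sigma$ at its left endpoint from both $\sigma_w$ and $\sigma_u$. The $j$th contribution has norm $\lesssim(2^jv)^\varepsilon\kappa(2^jv)\lesssim2^{j(\varepsilon-1/2)}e(v)$. Summation proves the claim.

If $h$ is regular, Lemma~\ref{lem:scales}(a) gives $\sqrt h\int_0^he\lesssim h^{1+\varepsilon}K(h)\lesssim h\Lambda(h)$. The same lemma and the inequality $K(v/2)\le2m_2(v)/m_1(v)$ give
\[
\int_h^1e(v)^2\dd v\lesssim\Lambda(h)\int_h^1v^{\varepsilon-1}K(v/2)\dd v\lesssim\Lambda(h)^2 .
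\]
Now \eqref{eq:I} with $\delta=h$ yields the required bound for $I(\psi^3)$.

\textit{Step 4.} It remains to estimate $L*V$. We first show that
\begin{equation}\label{eq:V}
\|V_t-V_s\|_2\lesssim\varpi(r):=r\int_r^2v^{\varepsilon-2}m_2(v)\dd v,\qquad r=t-s\in(0,1].
\end{equation}
Since $V$ is bounded, we may assume $r\le1/2$. With $\phi_u(v)=K(v)^2(\theta_u(v)-\theta_s(0))$, we have
\[
V_t-V_s=\int_{t-1}^t\phi_u(t-u)\dd u-\int_{s-1}^s\phi_u(s-u)\dd u .
\]
By \eqref{eq:moments}, $\|\phi_u(v)\|_2\lesssim(v+|u-s|)^\varepsilon K(v)^2$, and for $|u-s|\le v\le1$,
\[
\|\phi_u'(v)\|_2\lesssim v^{\varepsilon-1}K(v/2)^2\le2v^{\varepsilon-2}m_2(v).
\]
The ranges $u\ge s-r$, $u\in[t-1,s-r]$ and $u\le t-1$ therefore contribute at most constant multiples of $r^\varepsilon m_2(r)$, $\varpi(r)$ and $r$, respectively. This proves \eqref{eq:V}. We also have $\varpi(r)\lesssim\varpi(h)+h^\varepsilon m_2(h)\lesssim\varpi(h)$ for $r\le h$.

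The increment $(L*V)_{t+h}-(L*V)_t$ equals
\begin{multline*}
\int_{[0,2h]}(V_{t+h-r}-V_t)\,L(\mathrm dr)-\int_{[0,h]}(V_{t-r}-V_t)\,L(\mathrm dr)\\
+\int_h^1(V_{t-r}-V_t)\big(\ell(r+h)-\ell(r)\big)\dd r+V_t\,L((1,1+h]).
\end{multline*}
Since $L([0,2h])\le2L([0,h])$ and $\int_0^vr|\ell'(r)|\dd r\le L([0,v])$, its norm is bounded by a multiple of
\[
\varpi(h)L([0,h])+h\int_h^1\varpi(r)|\ell'(r)|\dd r+h\lesssim h\int_h^2v^{\varepsilon-2}m_2(v)L([0,v])\dd v .
\]
By Lemma~\ref{lem:scales}(a), the right side is at most $2h\Lambda(h)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $K$ satisfy \textup{(K)}, let $X$ be a Volterra It\^o process and let $f\in C^3(\R^d)$.
\begin{enumerate}
\item[(i)] If \eqref{eq:crit} holds, then \eqref{eq:ito} holds with a progressively measurable $a$ such that $\int_0^1a_t^2\dd t<\infty$ a.s. In particular, $f(X)$ is a Volterra It\^o process.
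\item[(ii)] If \eqref{eq:crit} fails, then $A$ has zero quadratic variation, in probability, along the uniform grids of mesh $h_n$. Almost surely, $A$ is nondifferentiable at almost every $t$ with $\eta_t\ne0$. In particular, $f(X)$ can be a $K$-semimartingale only if $\eta\equiv0$ a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
By stopping the coefficients, truncating $\sigma_0$ and cutting off $f$, we obtain bounded data for which $X$, $A$ and $\eta$ are unchanged on an event of probability arbitrarily close to one. All assertions follow from properties of $A$, so we may assume that the data are bounded. Put $\widetilde A=A-D=M+R$. Recall that $M=I(\psi^1)$ with $\|\psi^1_u(v)\|_2\lesssim\kappa(v)$.

\textit{Step 1.} Suppose that \eqref{eq:crit} holds. Then we are in case (S), and
\[
\int_0^1\kappa(v)^2\dd v=\int_0^\infty(v\wedge1)K'(v)^2\dd v<\infty .
\]
Estimate \eqref{eq:I} with $\delta=0$ and Proposition~\ref{prop:freeze} give $\|\widetilde A_{t+h}-\widetilde A_t\|_2\lesssim h$. The dyadic energies $2^n\sum_j(\widetilde A_{(j+1)2^{-n}}-\widetilde A_{j2^{-n}})^2$ increase with $n$ and have bounded expectations. Thus the continuous process $\widetilde A$ has paths in $W^{1,2}(0,1)$, and so does $A$. Let $a$ be a progressive version of the derivative of $A$. Convolving \eqref{eq:A} with $K$ gives the integrated form of \eqref{eq:ito}. Since $X$ has H\"older paths by \eqref{eq:moments}, so does $\nabla f(X)^\top\sigma$. This proves (i).

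\textit{Step 2.} From now on suppose that \eqref{eq:crit} fails. Since $\kappa\in L^1(0,1)$, letting first $h$ and then $\delta$ tend to zero in \eqref{eq:I} shows that $\sup_t\|M_{t+h}-M_t\|_2=o(\sqrt h)$. In both cases of Lemma~\ref{lem:scales}(c), we also have $h_n\Lambda(h_n)=o(\sqrt{h_n})$. Hence $\widetilde A$ and $A$ have zero quadratic variation along these grids.

\textit{Step 3.} Fix $t\in(0,1)$. Put $\Psi_h(r,y)=\Psi(r+h,y)-\Psi(r,y)$ and
\[
\Sigma_\delta(h)^2=\iint_{r>-h,\ y>0,\ r+y<\delta}\Psi_h(r,y)^2\dd r\dd y,\quad 0<\delta\le t,\qquad\Sigma=\Sigma_t .
\]
We claim that
\begin{equation}\label{eq:Sigma}
\frac{\Sigma(h_n)}{h_n\Lambda(h_n)}\longrightarrow\infty,\qquad\Sigma(h)^2-\Sigma_\delta(h)^2\le C_\delta h^2\quad(h\le1-t).
\end{equation}
The second statement follows from the Cauchy--Schwarz inequality and Lemma~\ref{lem:scales}(d).

For the first statement in case (P), restrict the integral to $r+h_n\in[h_n/4,h_n/2]$ and $y\le h_n/2$. There $\Psi(r,y)=0$, and Lemma~\ref{lem:scales}(b) gives $|\Psi_{h_n}|\gtrsim h_n|K'(h_n)|\gtrsim K(h_n)$. Thus $\Sigma(h_n)\gtrsim h_nK(h_n)$, which suffices. In case (S), Fatou's lemma, Hardy's inequality and Lemma~\ref{lem:scales}(b) give, for small $\delta$,
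\[
\liminf_{h\to0}\frac{\Sigma(h)^2}{h^2}\ge\iint_{(0,\delta)^2}(\partial_r\Psi)^2\ge\frac14\iint_{(0,\delta)^2}\frac{\Psi^2}{r^2}\gtrsim\int_0^\delta vK'(v)^2\dd v=\infty .
\]
As $\Lambda$ is bounded in this case, \eqref{eq:Sigma} follows.

\textit{Step 4.} For $h\le\min\{\delta,1-t\}$ define
\[
G=\int_{t-\delta}^{t+h}\Big(\eta_{t-\delta}\int_{t-\delta}^u\Psi_h(t-u,u-w)\dd W_w\Big)\cdot\mathrm dW_u .
\]
On the range of integration, $\|\eta_u-\eta_{t-\delta}\|_4\lesssim\delta^\varepsilon$. It\^o's isometry, \eqref{eq:Sigma} and Proposition~\ref{prop:freeze} therefore give, along $h=h_n$,
\[
\|\widetilde A_{t+h}-\widetilde A_t-G\|_2\le\big(C\delta^\varepsilon+o(1)\big)\Sigma(h).
\]
Given $\F_{t-\delta}$, the variable $G$ lies in the second Wiener chaos and has variance $|\eta_{t-\delta}|^2\Sigma_\delta(h)^2$. Moreover, $\Sigma_\delta(h_n)/\Sigma(h_n)\to1$. The Carbery--Wright inequality \cite{CW} states that a nonzero quadratic polynomial $F$ in Gaussian variables satisfies $\P[|F|\le x\|F\|_2]\le C\sqrt x$ with an absolute constant. It extends to the second chaos by approximation. For $x,z>0$ we obtain
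\begin{multline*}
\limsup_{n\to\infty}\P\big[|\widetilde A_{t+h_n}-\widetilde A_t|\le x\Sigma(h_n),\ |\eta_t|>2z\big]\\
\le\P[|\eta_t-\eta_{t-\delta}|>z]+C\sqrt{x/z}+C\delta^{2\varepsilon}x^{-2}.
\end{multline*}
Since $\Sigma(h_n)/h_n\to\infty$, the left side dominates the probability that $|\eta_t|>2z$ and $\widetilde A$ is differentiable at $t$. Let $\delta\to0$, then $x\to0$, and then $z\to0$. By Fubini's theorem, $\widetilde A$ is a.s.\ nondifferentiable at almost every $t$ with $\eta_t\ne0$. The same holds for $A$, because $D$ is absolutely continuous.

Finally, if $f(X)$ is a $K$-semimartingale, then $A$ is a continuous semimartingale with zero bracket. It then has finite variation and is differentiable almost everywhere. Since $\eta$ is continuous, it must vanish identically.
\end{proof}

Convolution with $L$ preserves finite variation. In (ii), it therefore does not help to allow an initial curve, or any other additive continuous term, of finite variation.

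\subsection{Examples of kernels}

\begin{example}
If $K$ is bounded, then $t|K'(t)|\le K(0+)$, and the integral in \eqref{eq:crit} is at most $K(0+)^2$. Hence \eqref{eq:ito} holds for every bounded completely monotone kernel. This includes $K(t)=\exp(-t^\beta)$ with $0<\beta\le1/2$, for which Knight's condition fails.
\end{example}

\begin{example}
Condition \eqref{eq:crit} fails for $K(t)=K_H(t)e^{-\lambda t}$ with $H<1/2$ and $\lambda\ge0$. For these kernels, even the product of two independent copies of $K*\mathrm dW$ is not a $K$-semimartingale, although the classical correction term $\frac12\tr\eta$ vanishes.
\end{example}

\begin{example}
For $0<p\le1$, the kernel $K(t)=\log^p(1+1/t)$ is a power of a Stieltjes function and hence completely monotone \cite{SSVbook}. Since $tK'(t)^2\sim p^2t^{-1}\log^{2p-2}(1/t)$ as $t\to0$, It\^o's formula holds exactly when $p<1/2$. The threshold thus lies strictly inside the class of unbounded kernels.
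\end{example}

\section{Riemann--Liouville kernels}\label{sec:rl}

In this section $K=K_H$ with $H\in(0,1)\setminus\{1/2\}$, and we put $\alpha=H+\frac12$ and $\nu=1/(2H)$. Let $J^\beta$ denote convolution with $t^{\beta-1}/\Gamma(\beta)$. For a $C^2$ function $y$ vanishing on $(-\infty,0]$, set $\partial^\alpha y=J^{2-\alpha}y''$, so that $y=K*\partial^\alpha y$.

\subsection{An explicit formula for $H>1/2$}

The next result rests on a deterministic chain rule. Its analogue for orders below one is known as the fundamental identity, see \cite{Za}.

\begin{theorem}\label{thm:long}
Let $H\in(1/2,1)$, let $X$ be a Volterra It\^o process and let $f\in C^2(\R^d)$. Put $X_u=x_0$ for $u<0$. Then \eqref{eq:ito} holds with the drift
\begin{equation}\label{eq:drift}
a_t=\frac1{\Gamma(-\alpha)}\int_{-\infty}^t\frac{f(X_u)-f(X_t)-\nabla f(X_t)\cdot(X_u-X_t)}{(t-u)^{1+\alpha}}\dd u,
\end{equation}
which has bounded paths.
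\end{theorem}

\begin{proof}
For $y$ as above, two integrations by parts give
\begin{equation}\label{eq:marchaud}
\partial^\alpha y(t)=\frac1{\Gamma(-\alpha)}\int_{-\infty}^t\frac{y(u)-y(t)-y'(t)(u-t)}{(t-u)^{1+\alpha}}\dd u .
\end{equation}
Put $Z_u=0$ for $u<0$, and let $Z^n,X^n$ be the convolutions of $Z,X$ with a smooth probability density supported in $(0,1/n)$. Then $\partial^\alpha(X^n-x_0)=\dot Z^n$. Apply \eqref{eq:marchaud} to $f(X^n)-f(x_0)$ and to $X^n-x_0$. The terms containing $y'$ cancel by the ordinary chain rule, and we find
\[
\partial^\alpha\big(f(X^n)-f(x_0)\big)=\nabla f(X^n)\cdot\dot Z^n+a^n,
\]
where $a^n$ is given by \eqref{eq:drift} for $X^n$. Thus $f(X^n)$ satisfies \eqref{eq:Ksemi} with $S^n=\int\nabla f(X^n)\cdot\mathrm dZ^n+\int a^n\dd t$.

The path $Z$ is H\"older continuous of every order below $1/2$, and $X=x_0+J^{\alpha-1}Z$ is H\"older continuous of every order below $H$. Their mollifications converge in these norms. Choose $H'<H$ with $2H'>\alpha$, which is possible because $H>1/2$. The numerator in \eqref{eq:drift} is then $O(1\wedge(t-u)^{2H'})$, uniformly in $n$, so $a^n\to a$ boundedly along each path. Since $H+\frac12>1$, the first integral in $S^n$ converges to the Young integral $\int\nabla f(X)\cdot\mathrm dZ$. The latter is a limit of left Riemann sums and so equals the It\^o integral. Passing to the limit in \eqref{eq:Ksemi} proves the assertion.
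\end{proof}

\subsection{Nonsmooth functions of the Gaussian process}

Let $d=m=1$ and $U=K*\mathrm dW$. For locally absolutely continuous $f$ and an interval $I$, write
\[
\omega_I(r)=\int_I|f'(x+r)-f'(x)|\dd x .
\]
In this notation, the condition of \cite{CJPS} for $H=1/2$ reads $\omega_I(r)=O(r)$ for all compact $I$.

\begin{theorem}\label{thm:borel}
Let $f:\R\to\R$ be a Borel function.
\begin{enumerate}
\item[(i)] If $f(U)$ is a $K$-semimartingale, then $f$ is locally absolutely continuous and $\omega_I(r)=O(r^{\nu})$ as $r\to0$ for every compact $I$. If $H<1/2$, then $f$ is affine.
\item[(ii)] Let $H>1/2$. If $f$ is locally absolutely continuous and $\int_0^1\omega_I(r)r^{-1-\nu}\dd r<\infty$ for every compact $I$, then $f(U)$ is a $K$-semimartingale. Its driver is $S=\int f'(U)\dd W+\int a\dd t$, with $a$ given by \eqref{eq:drift}.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (i) in Steps 1--4 and (ii) in Step 5.

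\textit{Step 1.} Continuity of $f(U)$ implies that $f$ is continuous on the compact range of $U$. By the Cameron--Martin theorem, this range covers any given compact interval with positive probability. Hence $f$ is continuous. By \eqref{eq:Ksemi},
\begin{equation}\label{eq:invert}
J^2S=J^{3-\alpha}\big(f(U)-f(0)\big),
\end{equation}
so $S$ is adapted to the filtration of $W$. By Stricker's theorem we may work on the canonical Wiener space. There $S=\int\xi\dd W+D$, with $D$ continuous and of finite variation.

\textit{Step 2.} Fix a compact interval $I$. For small $h$, put $r=h^H$ and $t_j=\frac12+4jh$ for $0\le j<\lfloor1/(8h)\rfloor$. For each $j$ we have
\[
U_{t_j+hs}=U_{t_j}+rq_j(s)+r\widetilde U_s,\qquad s\in[0,4],
\]
where $\widetilde U=K*\mathrm d\widetilde W$ and $\widetilde W_s=h^{-1/2}(W_{t_j+hs}-W_{t_j})$. The process $q_j$ is $\F_{t_j}$-measurable and has the law of $\int_0^{t_j/h}(K(\cdot+v)-K(v))\dd W_v$. Since $H<1$, the variances of $q_j$ and of its first four derivatives are bounded on $[\frac12,\frac52]$, uniformly in $j$ and $h$. Sobolev embedding gives $\E\|q_j\|_{C^3}^2\lesssim1$ on that interval. Define
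\[
G_j(x)=\{|U_{t_j}-x|\le r,\ \|q_j\|_{C^3}\le C_0\},\qquad N(x)=\sum_j\1_{G_j(x)} .
\]
The variance of $U_{t_j}$ is bounded above and away from zero. Gaussian regression of $q_j$ on $U_{t_j}$ therefore shows that, for $C_0$ large, $\P[G_j(x)]$ is comparable to $r$, uniformly in $x\in I$. Conditioning on $\F_{t_i}$ gives $\P[G_i(x)\cap G_j(x)]\lesssim r^2(t_j-t_i)^{-H}$ for $i<j$. Thus $\E N(x)\gtrsim r/h$ and $\E N(x)^2\lesssim(r/h)^2$. By the Paley--Zygmund inequality, there is $c_0>0$ with
\begin{equation}\label{eq:PZ}
\P[N(x)\ge c_0r/h]\ge c_0,\qquad x\in I.
\end{equation}

We also need the preliminary estimate
\begin{equation}\label{eq:osc}
|f(x+y)-f(x)|\lesssim h^{\alpha-1},\qquad x\in I,\ |y|\le r.
\end{equation}
It is trivial for $H<1/2$. For $H>1/2$, the process $f(U)=f(0)+J^{\alpha-1}S$ has a finite H\"older constant of order $\alpha-1$. On $G_j(x)$, the conditional probability that $U$ covers $[x-r,x+r]$ during $[t_j+h,t_j+2h]$ is bounded away from zero. Apply this to the first $j$ for which $G_j(x)$ occurs. By \eqref{eq:PZ}, such a crossing takes place with probability bounded away from zero, uniformly in $x$ and $h$. It therefore takes place on some path on which the H\"older constant of $f(U)$ is below a fixed level. This proves \eqref{eq:osc}.

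\textit{Step 3.} Fix $j$ and $x\in I$. Put $t=t_j$ and $\Delta_j=D_{t+4h}-D_{t+3h}$. For an $\F_t$-measurable $k\in C_c^\infty((\frac12,\frac52))$, let $T_k$ shift $W$ by the path with derivative $\dot w_u=h^{-1/2}(\partial^\alpha k)((u-t)/h)$. Given $\F_t$, this is a Cameron--Martin shift, so it preserves null sets. It adds $rk((\cdot-t)/h)$ to $U$.

The path $y=f(U\circ T_k)-f(U)$ is supported in $[t+h/2,t+5h/2]$. By \eqref{eq:invert}, $S\circ T_k-S$ is smooth on $[t+3h,t+4h]$, with derivative $\Gamma(-\alpha)^{-1}\int y_u(\cdot-u)^{-1-\alpha}\dd u$. Comparing martingale parts, we get $\xi\circ T_k=\xi$ almost everywhere on that interval. Comparing finite variation parts then gives
\begin{equation}\label{eq:shift}
\Delta_j\circ T_k=\Delta_j-\int_{t+3h}^{t+4h}\xi_u\dot w_u\dd u+h^{1-\alpha}\int_{1/2}^{5/2}\varphi(s)\big[f(U_{t+hs}+rk(s))-f(U_{t+hs})\big]\dd s,
\end{equation}
where $\varphi(s)=\Gamma(-\alpha)^{-1}\int_3^4(v-s)^{-1-\alpha}\dd v$ is nonzero and of constant sign.

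Fix a nonzero $k_*\in C_c^\infty((1,2))$ with $k_*\ge0$, and $\zeta\in C_c^\infty((\frac12,\frac52))$ with $\zeta=1$ on $[1,2]$. Apply \eqref{eq:shift} to
\[
k_i=i\,k_*-\zeta\cdot\big(q_j+(U_t-x)/r\big),\qquad i=-1,0,1,
\]
and add the three identities with weights $1,-2,1$. The unknown integrand $\xi$ drops out, because $\dot w$ is linear in $k$. The weighted sum of the $\Delta_j\circ T_{k_i}$ equals
\[
\Phi=h^{1-\alpha}\int_1^2\varphi(s)\,\delta^2_{rk_*(s)}f(x+r\widetilde U_s)\dd s,\qquad\delta_z^2f(x)=f(x+z)-2f(x)+f(x-z).
\]

Let $B=\{\sup_{[0,4]}(|\widetilde W|+|\widetilde U|)\le C_1\}$, with $C_1$ fixed so that $\P[B]>0$. By \eqref{eq:osc} for a larger interval, $|\Phi|\lesssim1$ on $B$. On $G_j(x)$, the functions $\partial^\alpha k_i$ are bounded in $C^1([0,4])$. Integration by parts shows that their Cameron--Martin densities on $[0,4]$ are bounded above and away from zero on $B$. Consequently,
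\begin{equation}\label{eq:CM}
\E[\1_B|\Phi|]\lesssim\sum_{i=-1}^1\E\big[\1_B(|\Delta_j|\wedge1)\circ T_{k_i}\,\big|\,\F_t\big]\lesssim\E[|\Delta_j|\wedge1\,|\,\F_t]\quad\text{on }G_j(x).
\end{equation}
Here we used that $\1_B\Phi$ is independent of $\F_t$.

Let $p$ be the compactly supported probability density proportional to
\[
y\longmapsto\E\Big[\1_B\int_1^2\varphi(s)\big(k_*(s)-|y-\widetilde U_s|\big)^+\dd s\Big],
\]
and put $P_rf(x)=\int f(x+ry)p(y)\dd y$. The density $p$ does not depend on $I$, $x$, $j$ or $h$. Since $\delta_z^2f$ is the second derivative of $\int f(\cdot+y)(z-|y|)^+\dd y$, we have $P_rf\in C^2$ and
\[
\E[\1_B\Phi]=c\,h^{1-\alpha}r^2(P_rf)''(x)\qquad\text{for a constant }c\ne0.
\]

\textit{Step 4.} Let $\tau$ be the first time at which the total variation of $D$ reaches $C_2$, where $C_2$ is so large that $\P[\tau\le1]\le c_0/2$. Then $\sum_j\1_{\{\tau>t_j\}}(|\Delta_j|\wedge1)\le C_2+1$. Multiply \eqref{eq:CM} by $\1_{G_j(x)}\1_{\{\tau>t_j\}}$, integrate over $x\in I$, take expectations and sum over $j$. Since $\int\1_{G_j(x)}\dd x\le2r$, this gives
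\[
h^{1-\alpha}r^2\int_I|(P_rf)''(x)|\;\E[\1_{\{\tau>1\}}N(x)]\dd x\lesssim r .
\]
The expectation is $\gtrsim r/h$ by \eqref{eq:PZ}. Therefore, for every compact $I$,
\begin{equation}\label{eq:smoothed}
\|(P_rf)''\|_{L^1(I)}\lesssim h^\alpha r^{-2}=r^{\nu-1}.
\end{equation}

To remove the smoothing we use an infinite convolution, as in \cite{MW}. The functions $f_r=P_rP_{r/2}P_{r/4}\cdots f$ are well defined because $p$ has compact support, and $f_r\to f$ locally uniformly. They are averages of translates of $P_rf$, so they also satisfy \eqref{eq:smoothed}. From $f_r=P_rf_{r/2}$ we obtain $\|f_r'-f_{r/2}'\|_{L^1(I)}\lesssim r^\nu$. Summation over dyadic scales shows that $f$ is locally absolutely continuous, with $\|f'-f_r'\|_{L^1(I)}\lesssim r^\nu$. Together with the bound on $f_r''$, this gives $\omega_I(r)\lesssim r^\nu$. If $H<1/2$, then $\nu>1$, and \eqref{eq:smoothed} implies $f''=0$ in the sense of distributions. This proves (i).

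\textit{Step 5.} For (ii), localization allows us to assume that $f$ has compact support. Then
\[
[f]:=\|f'\|_{L^1(\R)}+\int_0^\infty\omega_\R(r)r^{-1-\nu}\dd r<\infty,
\]
and $\|f'\|_{L^2(\R)}\lesssim[f]$ by the Sobolev embedding $W^{\nu,1}(\R)\subset L^2(\R)$, valid for $\nu\in(\frac12,1)$.

For $0<u<t$ and $v=t-u$, the density of $(U_t,U_u-U_t)$ at $(x,z)$ is $\lesssim u^{-H}v^{-H}\exp(-cz^2v^{-2H})$. Moreover,
\[
\int_\R|f(x+z)-f(x)-f'(x)z|\dd x\le\int_0^{|z|}\omega_\R(r)\dd r,
\]
and $\int_0^\infty v^{-1-\alpha-H}\exp(-cz^2v^{-2H})\dd v=C|z|^{-2-\nu}$. Hence the range $u>0$ in \eqref{eq:drift} contributes $\lesssim[f]$ to $\E\int_0^1|a_t|\dd t$, and the integral converges absolutely. The range $u<0$ contributes at most a multiple of
\[
\int_0^1t^{-\alpha}\,\E\big[|f(U_t)-f(0)|+|U_tf'(U_t)|\big]\dd t\lesssim\|f'\|_{L^2(\R)}\int_0^1t^{-\alpha+H/2}\dd t\lesssim[f].
\]
Likewise, $\E\int_0^1f'(U_t)^2\dd t\lesssim[f]^2$. The mollifications $f_n$ of $f$ converge uniformly and satisfy $[f_n-f]\to0$. We apply Theorem~\ref{thm:long} to $f_n$ and use these estimates for $f_n-f$ to pass to the limit in \eqref{eq:Ksemi}.
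\end{proof}

\begin{example}
Let $H>1/2$. The process $|U|^p$ is a $K$-semimartingale for $p>1/(2H)$, and is not one for $0<p<1/(2H)$. For $p=1$ we obtain the Tanaka formula $|U|=K*\mathrm dS$, in the sense of \eqref{eq:Ksemi}, with
\[
\mathrm dS_t=\sgn(U_t)\dd W_t+\frac2{\Gamma(-\alpha)}\Big(\int_0^t\frac{|U_u|\,\1_{\{U_uU_t<0\}}}{(t-u)^{1+\alpha}}\dd u\Big)\dd t .
\]
An absolutely continuous drift takes the place of local time.
\end{example}

\begin{remark}
For $H<1/2$, Theorem~\ref{thm:borel} is a complete characterization. For $H>1/2$, its two conditions say that $f'$ belongs locally to the Besov spaces $B^\nu_{1,\infty}$ and $B^\nu_{1,1}$, respectively. The order of smoothness is therefore sharp, but we do not identify the exact class between these two spaces.
\end{remark}

\section{The Lamperti transform}\label{sec:lamperti}

\subsection{Equivalence and singularity of laws}

Let $b,\sigma:\R\to\R$ now be continuous functions, let $U=K*\mathrm dW$, and let $X$ be a continuous weak solution of the scalar SVIE
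\begin{equation}\label{eq:sve}
X_t=x_0+\int_0^tK(t-s)\,b(X_s)\dd s+\int_0^tK(t-s)\,\sigma(X_s)\dd W_s .
\end{equation}
For Lipschitz coefficients and the kernels considered here, Picard iteration gives a unique strong solution, see \cite[Theorem 3.3]{ALP}.

\begin{theorem}\label{thm:lamperti}
The following statements hold for laws on $C([0,1])$.
\begin{enumerate}
\item[(i)] Suppose that $K$ satisfies \textup{(K)} and \eqref{eq:crit}, or that $K=K_H$ with $H\in(1/2,1)$. Let $b,\sigma$ be Lipschitz, with $\sigma\in C^2$ and $\sigma>0$, and let $g'=\sigma(g)$, $g(0)=x_0$. Then the laws of $X$ and $g(U)$ are equivalent.
\item[(ii)] Suppose that $K$ satisfies \textup{(K)} but not \eqref{eq:crit}. Let $\sigma$ be differentiable at $x_0$ with $\sigma(x_0)\sigma'(x_0)\ne0$. Then the laws of $X$ and $g(U)$ are mutually singular for every $g\in C^3(\R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
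$(i)$: The function $g$ is a $C^3$ diffeomorphism of $\R$. By Theorem~\ref{thm:main}(i) or Theorem~\ref{thm:long}, we have $g^{-1}(X)=K*\mathrm d\widehat W$, where $\widehat W=W+\int c\dd t$ and $\int_0^1c^2<\infty$ a.s. Let $\tau_n$ be the first time at which $\int_0^\cdot c^2$ reaches $n$. By Girsanov's theorem, $\widehat W^n=W+\int_0^{\cdot\wedge\tau_n}c\dd t$ is a Brownian motion under some $\P_n\sim\P$. We have $X=g(K*\mathrm d\widehat W^n)$ on $\{\tau_n>1\}$, and these events exhaust $\Omega$ up to a null set. Hence the law of $X$ is absolutely continuous with respect to that of $g(U)$.

Conversely, the same theorems show that $g(U)$ solves \eqref{eq:sve} driven by $W+\int c\dd t$, now with $c=(a-b(g(U)))/\sigma(g(U))$. Define $\tau_n$, $\widehat W^n$ and $\P_n$ as before. By the usual localized Gronwall argument, $g(U)$ agrees up to $\tau_n$ with the strong solution driven by $\widehat W^n$. Under $\P_n$ that solution has the law of $X$. This gives absolute continuity in the other direction.

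$(ii)$: Suppose that some probability measure $\mu$ is absolutely continuous with respect to both laws. Then $g(0)=x_0$. For a path $y$, put $S(y)=L*(y-x_0)$. By Stricker's theorem, $S$ is a semimartingale in the canonical filtration under the law of $X$, with bracket $\int\sigma(y)^2\dd t$. The same is then true under $\mu$. Choose $\widetilde\P\ll\P$ under which $g(U)$ has law $\mu$, and let $\mathbb G$ be the augmented filtration of $g(U)$.

Let $A$ be the process \eqref{eq:A} for $g$ and $U$. By Theorem~\ref{thm:main}(ii), the quadratic variation of $S(g(U))=\int g'(U)\dd W+A$ along the grids of mesh $h_n$ is $\int g'(U)^2\dd t$. Hence $g'(U)^2=\sigma(g(U))^2$ on $[0,1]$, $\widetilde\P$-a.s. It follows that $(g')^2=\sigma(g)^2$ on a nondegenerate interval containing zero. Therefore $g'(0)\ne0$ and $g''(0)=\sigma(x_0)\sigma'(x_0)\ne0$.

Choose $\delta>0$ such that $g$ is injective on $[-\delta,\delta]$, and let $\tau$ be the exit time of $U$ from $(-\delta,\delta)$, truncated at one. It is a $\mathbb G$-stopping time, and the processes $U$ and $W=L*U$ stopped at $\tau$ are $\mathbb G$-adapted. Thus $\int_0^{\cdot\wedge\tau}g'(U)\dd W$ is a $(\mathbb G,\P)$-martingale, and so a $(\mathbb G,\widetilde\P)$-semimartingale. Consequently $A_{\cdot\wedge\tau}$ is a continuous $(\mathbb G,\widetilde\P)$-semimartingale with zero bracket, and has finite variation $\widetilde\P$-a.s. Since $\tau>0$ and $\eta_0=g''(0)\ne0$, this contradicts Theorem~\ref{thm:main}(ii).
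\end{proof}

\subsection{Consequences for rough volatility}

Let $H<1/2$. With a flat forward variance curve, the rough Bergomi variance is the exponential of a Volterra It\^o process whose drift is a multiple of $t^{H-1/2}$. By Theorem~\ref{thm:main}(ii), it is not a $K_H$-semimartingale. It therefore solves no equation of the form \eqref{eq:sve} with this kernel, even if the coefficients may be random and path-dependent.

Conversely, Theorem~\ref{thm:lamperti}(ii) applies to \eqref{eq:heston} whenever $v_0,\xi>0$. On every time horizon, the rough Heston variance is singular in law to each $C^3$ function of $K_H*\mathrm dW$. In particular, no change of measure turns it into the square of a Gaussian Riemann--Liouville process.

Finally, the multifactor approximations of \cite{AE} replace $K_H$ by finite sums of exponentials, all of which satisfy \eqref{eq:crit}. For coefficients as in Theorem~\ref{thm:lamperti}(i) with $\sigma'(x_0)\ne0$, each approximating model has a Lamperti transform, but the limiting model has none.

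\appendix
\section{Proof of Lemma~\ref{lem:scales}}\label{app}

\begin{proof}
$(a)$: Integrating $K*L\equiv1$ gives $\int_0^tK(w)L([0,t-w])\dd w=t$. This implies the lower bound on $m_1(t)L([0,t])$, and the same identity at $2t$ implies the upper bound. The ratio $\overline K=m_2/m_1$ is nonincreasing because $Km_1\le m_2$. Monotonicity of $K$ and concavity of $m_1$ give $K(t/2)\le2\overline K(t)\le4\overline K(2t)$. Restricting the integral defining $\Lambda(t)$ to $[t,2t]$ proves the last estimate.

$(b)$: For regular $h$, integration of $K(v)\le(h/v)^\rho K(h)$ and the bound $m_1(h)\ge hK(h)$ yield
\begin{equation}\label{eq:regular}
m_1(h)\le2hK(h),\qquad\overline K(h)\le K(h)/(1-2\rho).
\end{equation}
By (a), $L([0,h/8])\ge1/(16K(h))$. Therefore
\begin{align*}
|\Psi(r,y)|&=\int_{[0,r)}K(r-s)\big(K(y)-K(y+r-s)\big)\,L(\mathrm ds)\\
&\ge L([0,r/2])\,K(h)\,\frac r2\,|K'(y+r)|\ge\frac r{32}\,|K'(y+r)|.
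\end{align*}

$(c)$: Suppose first that $t|K'(t)|/K(t)\to0$ as $t\to0$. Then $t^\delta K(t)$ is increasing near zero for every $\delta>0$. Thus all small $h$ are regular, and $K(t)=O(t^{-\delta})$ for every $\delta>0$. Together with \eqref{eq:regular}, this proves (S). Condition \eqref{eq:crit} puts us in this case, since $t^2K'(t)^2\le2\int_0^tsK'(s)^2\dd s$ and $K\ge K(1)>0$ on $(0,1]$.

Suppose now that the ratio does not tend to zero. Then $K(0+)=\infty$, because $t|K'(t)|\le2(K(t/2)-K(t))$. If all small $h$ are regular, choose $h_n\to0$ along which the ratio is bounded away from zero. Otherwise take nonregular $h_n'\to0$ and let $h_n$ maximize $t^\rho K(t)$ on $(0,h_n']$. By (K), the maximum is attained, and it is attained in the interior. Hence $h_n$ is regular and $h_n|K'(h_n)|=\rho K(h_n)$. In either situation, for every $\delta\in(0,1)$,
\[
\Lambda(h_n)\le\varepsilon^{-1}\delta^\varepsilon\,\overline K(h_n)+\Lambda(\delta).
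\]
By \eqref{eq:regular} and $K(h_n)\to\infty$, we obtain $\Lambda(h_n)=o(K(h_n))$. This proves (P).

$(d)$: We have $\partial_r\Psi(\cdot,y)=Q[K'(y+\cdot)]$. Split $K'(y+v)$ according to whether $y+v\ge\delta/4$. The first part is bounded uniformly in $y$, and so is its image under $Q$. The second part vanishes unless $y,v<\delta/4$. In that case $r\ge3\delta/4$ and $F_v'(r)\le m_1(\delta)|\ell'(\delta/2)|$. By \eqref{eq:Q}, its image is bounded by $C_\delta\int_0^\infty|K'(y+v)|\dd v\le C_\delta K(y)$, which is square integrable on $(0,1)$.
\end{proof}

\end{document}
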